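# Two-sided group code structures of primitive codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernal, del Río and Simón described the groups G for which an affine-invariant code is a two-sided ideal of the group algebra of G. We solve this problem for every linear code, over any field, whose permutation automorphism group is primitive. To do so we classify the finite primitive groups that contain both the left and the right regular representation of a group. We deduce which primitive group codes are not abelian group codes, and which doubly transitive codes have a non-abelian group code structure.

## 1. Introduction

Let F be a field and Ω a set of size n ≥ 2. A linear code C ≤ F^Ω is a *G-code* if some bijection Ω → G turns it into a two-sided ideal of FG. It is an *abelian group code* if this holds for some abelian G. The *trivial* codes are 0, F^Ω, the repetition code and its dual. They are the only codes invariant under Sym(Ω).

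For a regular subgroup G of Sym(Ω), write G\* for its centralizer in Sym(Ω). Then G and G\* are the left and right regular representations of the same group. Call a regular subgroup G of X ≤ Sym(Ω) **two-sided** if G\* ≤ X. By [BRS1], C is a G-code if and only if its permutation automorphism group PAut(C) has a two-sided subgroup isomorphic to G.

### Previous results

A non-trivial affine-invariant code has PAut(C) = V⋊H, where V = F_q^d and GL_d(q) ≤ H ≤ ΓL_d(q) [BC]. The main theorem of [BRS2] parametrizes the two-sided subgroups of these groups by maps V → GL_d(q) satisfying a functional equation and an F_q-bilinearity condition. It implies that a non-abelian structure exists exactly when d ≥ 3. That theorem also has a one-sided part, which we do not treat here.

For other primitive groups, the best results I know restrict either G or X.

- Li [Li] classified the primitive groups with an abelian regular subgroup. Burness and Li [BL] treated nilpotent regular subgroups.
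- Liebeck, Praeger and Saxl [LPS2] classified the regular subgroups of almost simple primitive groups. This was completed and extended in [BL] and [LWX].
- For almost simple G, the primitive overgroups of GG\* were studied by Ponomarenko and Vasil'ev [PV, Lemma 3.2] and by Cao, Lv and Xia [CLX, Lemma 2.6].

### New results

We place no restriction on G or on the type of X. In a ring, L_x and R_x denote left and right multiplication by x. The *adjoint group* of a nilpotent ring has the operation x∘y = x+y+xy.

**Theorem 1.** Let X ≤ Sym(Ω) be primitive with socle N, and let G ≤ X be regular. Then G is two-sided if and only if one of the following holds, where ℓ ≥ 1.

**(A)** X = V⋊H is affine, and G = {y ↦ x+y+xy : x ∈ V} for a nilpotent associative ring structure on V such that all 1+L_x and 1+R_x lie in H. If moreover H ≤ ΓL_d(q) and X ≠ S_4, the product is automatically F_q-bilinear.

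**(B)** Ω = T^ℓ with T non-abelian simple, and N = T^{2ℓ} acts by left and right multiplications. The group G is the product of ℓ simple factors of N, one for each coordinate.

**(C)** Ω = Δ^ℓ with m = |Δ| ≥ 5, and N = Alt(Δ)^ℓ. The group G is G_1×⋯×G_ℓ, acting coordinatewise, with each G_i regular on Δ.

**(D)** Ω = Δ^ℓ with m = |Δ|, and N = T^ℓ with T ≠ Alt(Δ) non-abelian simple. The group G is G_1×⋯×G_ℓ as in (C), and either

- (T, m, G_i) is (L_2(11), 11, C_11), (M_11, 11, C_11), (M_12, 12, C_2×C_6) or (M_23, 23, C_23); or
- T = L_d(q) acts on the m = (q^d−1)/(q−1) projective points, PGL_d(q)^ℓ ≤ X, and G_i ≅ C_m.

**Theorem 2.** Let C be a linear code over any field such that X = PAut(C) is primitive. The groups G for which C is a G-code are exactly the following.

| X is as in | The groups G |
|---|---|
| (A) | the adjoint groups of the rings described in (A) |
| (B) | T^ℓ only |
| (C) | all direct products of ℓ groups of order m |
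| (D) | C_m^ℓ only, or (C_2×C_6)^ℓ only if T = M_12 |
| none of these | none |

For affine-invariant codes, Theorem 2 gives the adjoint groups of all d-dimensional nilpotent associative F_q-algebras. This is the two-sided theorem of [BRS2], via α(x)^{-1} = 1+L_x.

Group codes that are not abelian group codes were asked for in [BRS1] and found in [GGMMN]. Among primitive codes they can now be determined.

**Corollary 3.** A group code with primitive PAut(C) fails to be an abelian group code exactly in case (B). If T is non-abelian simple, a non-trivial two-sided ideal of FT is a G-code only for G ≅ T.

The criterion "d ≥ 3" of [BRS2] extends to all doubly transitive codes, with one additional family.

**Theorem 4.** Let C be a non-trivial linear code such that X = PAut(C) is 2-transitive. Then C is a G-code for some non-abelian G if and only if X = V⋊H is affine and either

- SL_d(q) ≤ H ≤ ΓL_d(q) with d ≥ 3, or
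- H = Sp_d(2) with d ≥ 10.

Sections 2–4 and Proposition 11 are elementary. The rest uses the classification of finite simple groups through the cited results.

## 2. Basic observations

Let G be two-sided in X. Then G\* is also two-sided, and the following hold.

**(O1)** Since G∩G\* = Z(G), the subgroup GG\* of X has order n²/|Z(G)|. For g ∈ G, the order of C_X(g) is divisible by n, because C_X(g) contains G\*.

**(O2)** Identify Ω with G. For g ∈ G, the map ι_g: x ↦ gxg^{-1} lies in X. It fixes exactly |C_G(g)| points, and its order is that of gZ(G).

**(O3)** Let g ∈ G. If (α, gα) belongs to an X-invariant relation for one point α, then it does so for every α. This is because G\* is transitive and commutes with g.

## 3. Affine groups

The link between regular affine groups and radical rings is due to Caranti, Dalla Volta and Sala [CDS] in the commutative case, and to Rump [Ru] in the language of two-sided braces.

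**Lemma 5.** Theorem 1 holds when X = V⋊H is affine.

*Proof.* Let g_x ∈ G send 0 to x. Then x∘y = g_x(y) is a group law on V with identity 0, and G\* consists of the maps x ↦ x∘y. Put xy = x∘y−x−y.

Suppose G\* ≤ X. The maps 1+L_x and 1+R_y are the linear parts of the elements of G and G\*. So they lie in H, and the product is biadditive. Hence

(x∘y)∘z − x∘(y∘z) = (xy)z − x(yz),

and the product is associative. A finite ring that is a group under ∘ equals its Jacobson radical, so it is nilpotent. Conversely, for a ring as in (A), both regular representations of the adjoint group lie in X.

Now let H ≤ ΓL_d(q), in characteristic p. Let E_σ be the space of σ-semilinear endomorphisms of V. The sum of the E_σ is direct, since they are eigenspaces, for distinct eigenvalues, of precomposition with a generator of F_q^×.

Suppose the product is not F_q-bilinear. By symmetry, assume that U = {1+L_x : x ∈ V} contains some u ∈ E_σ with σ ≠ 1. For each v ∈ U, the map u+v−1 lies in U and so is semilinear. Directness of the sum forces v = 1 or v = −u. Taking v = u gives p = 2. Thus U = {1,u}, and K = {x : L_x = 0} has index 2 in V.

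Choose y with R_y ≠ 0. The element w = 1+R_y of H has fixed space exactly K. As q ≥ 4, K is not an F_q-subspace, so w is ρ-semilinear for some ρ ≠ 1. If ρ(γ) ≠ γ, then K∩γK = 0. Hence |V|²/4 ≤ |V|, so V = F_4. Since X is primitive and H contains a non-linear map, X = S_4. ∎

## 4. Product and diagonal actions

**Lemma 6.** Let G be two-sided in Sym(Δ)≀S_ℓ acting on Δ^ℓ, where m = |Δ| ≥ 3. Then G = G_1×⋯×G_ℓ with each G_i regular on the i-th coordinate, and G\* = G_1\*×⋯×G_ℓ\*.

*Proof.* Suppose g ∈ G moves some point by Hamming distance 1. By (O3), it moves every point by distance 1.

If g permuted the coordinates non-trivially, at least two coordinates of a uniformly random point would each change with probability 1−1/m. The mean distance would be at least 2(1−1/m) > 1. So g = (g_1,…,g_ℓ) lies in the base group. Its maximal displacement is the number of non-trivial g_i, so exactly one g_i is non-trivial.

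It follows that the intersection G_i of G with the i-th factor Sym(Δ) is transitive on Δ, and hence regular. Both equalities now follow by comparing orders. ∎

Let T be non-abelian simple and k ≥ 2. Let W = T^k.(Out(T)×S_k) be the full diagonal group, of degree |T|^{k−1}. Write T_1,…,T_k for the simple factors of its socle.

**Lemma 7.** If k ≥ 3, then W has no two-sided subgroup.

*Proof.* The points are the left cosets [t] = [t_1,…,t_k] of the diagonal subgroup of T^k. Call [t] and [t′] adjacent if exactly k−1 of the elements t_i^{-1}t′_i are equal to one another. This relation is W-invariant, and each point has k(|T|−1) neighbours.

Suppose G is two-sided and g ∈ G sends [1,…,1] to a neighbour. We show that g lies in some T_j. Write

g[t] = [a_1φ(t_{π(1)}), …, a_kφ(t_{π(k)})],

with a_i ∈ T, φ ∈ Aut(T) and π ∈ S_k. Take t uniformly at random in T^k. Put w_i = t_i^{-1}a_iφ(t_{π(i)}) and P_ij = Pr(w_i = w_j). By (O3), among any three of the w_i, two are always equal. So for distinct h, i, j,

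P_ij + P_ih + P_jh ≥ 1.  (1)

There are three kinds of pair {i,j}.

*The pair is not π-invariant.* Some variable occurs exactly once in one of w_i, w_j and not in the other. So P_ij = 1/|T| ≤ 1/60.

*The pair is interchanged by π.* Then w_i = w_j says that u a_i φ(u) = a_j, where u = t_jt_i^{-1}. If u_0 is a solution and c = u_0a_i, then vu_0 is a solution exactly when cφ(v)c^{-1} = v^{-1}. It is classical that an automorphism of a non-abelian group inverts at most 3/4 of its elements. So P_ij ≤ 3/4. The pairs {i,h} and {j,h} are not invariant, and (1) fails. This kind of pair therefore does not occur.

*Both indices are fixed by π.* Then w_i and w_j are independent. Each is uniform on an orbit of T, which has size 1 or at least 5. So P_ij ≤ 1/5 unless both are constant.

By (1), every triple contains two indices i with π(i) = i and w_i constant. Hence this holds for all indices except possibly one, say j. In particular π = 1. For i ≠ j we have φ(t) = a_i^{-1}ta_i for all t, so these a_i equal a single element a. Then g just multiplies the j-th coordinate on the left by a_ja^{-1}. Thus g ∈ T_j.

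Counting neighbours, G contains every T_j. This contradicts |G| = |T|^{k−1}. ∎

**Lemma 8.** If k = 2, the two-sided subgroups of W are T_1 and T_2.

*Proof.* Identify T with Inn(T), and the set of points with T. Then W = W_0⟨τ⟩, where τ(t) = t^{-1} and

W_0 = {(a_1,a_2) ∈ Aut(T)² : a_1T = a_2T}

acts by t ↦ a_1ta_2^{-1}. Elements outside W_0 interchange T_1 and T_2. Clearly T_1\* = T_2. Let G be any two-sided subgroup.

*Step 1. Let b, c ∈ G\*∩W_0, and suppose that b = c or that G ≤ W_0. If [b_1,c_2] = 1, then b_1 = 1 or c_2 = 1.*

Put Σ(b,c) = {t ∈ T : [t^{-1}b_1t, c_2] = 1}. Substitution gives

wΣ(b,c) = Σ(wbw^{-1}, wcw^{-1})

for w ∈ W_0, and also for w = τ when b = c. So Σ(b,c) is G-invariant. It contains 1, so it equals T. Thus c_2 centralizes [b_1,T], which is T unless b_1 = 1. This proves Step 1.

*Step 2. The groups G and G\* lie in W_0, and each of their Sylow subgroups lies in T_1 or T_2.*

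Let r be a prime dividing |T|, and let P be a Sylow r-subgroup of G\*. Assume P ≤ W_0, which is automatic for odd r.

The two projections of P generate, together with T, the same subgroup of Aut(T). The Sylow r-subgroups of this subgroup are T-conjugate. After conjugating G by an element of T_1, we may therefore assume that both projections lie in one such Sylow subgroup Ŝ.

Then P preserves S = Ŝ∩T. Since P is semiregular and |P| = |S|, it is regular on S. Choose 1 ≠ z ∈ S∩Z(Ŝ), and b ∈ P sending 1 to z. Then b_1 = zb_2 commutes with b_2. By Step 1, b = (z,1) or b = (1,z^{-1}).

Take r odd. Since G centralizes b, we get G ≤ W_0. By symmetry G\* ≤ W_0, so the construction applies to every r.

If b = (z,1), then z commutes with c_2 for every c ∈ P. Step 1 gives c_2 = 1, so P ≤ T_1. If b = (1,z^{-1}), Step 1 applied to the pair (c,b) gives P ≤ T_2. The same argument applies with G and G\* interchanged.

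*Step 3.* By Step 2, G = K_1×K_2 and G\* = K′_1×K′_2, where K_i and K′_i are commuting subgroups of T_i. Also |K_1||K′_1||K_2||K′_2| = |T|². It suffices to show that

|K||C_T(K)| < |T| whenever 1 < K < T,

for then each K_i is 1 or T_i.

This is the Chermak–Delgado argument. The subgroups K maximizing |K||C_T(K)| are closed under conjugation and under products [Is, Theorem 1.44]. Suppose a proper non-trivial subgroup attains the maximum. Take a maximal such subgroup K and a conjugate K^t ≠ K. Then T = KK^t, which is impossible for conjugate proper subgroups. So only 1 and T attain the maximum, which is |T|. ∎

## 5. Almost simple groups

**Proposition 9.** Let Y be an almost simple primitive group of degree n with socle T. If Y has a non-abelian two-sided subgroup G, then T = A_n.

*Proof.* Suppose T ≠ A_n. Since G\* ≠ 1 centralizes G, we have T ≰ G. So Y = GY_α is an exact factorization with core-free factors, and Y_α is maximal.

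All such exact factorizations are listed in [BL, Theorem 3] if a factor is solvable, and in [LWX, Theorem 1.2] otherwise; compare [LPS2, Theorems 1.1 and 1.4]. Below, "BL i" and "LWX i" denote rows of the tables of those two theorems in the arXiv versions. The family [BL, Theorem 3(iv)] and the rows BL 32, 33, 40 and LWX 12, 13 have no maximal factor. The other entries give the following possibilities, up to isomorphism.

- **(a)** T = L_d(q), and Y ≤ PΓL_d(q) acts on projective points.
- **(b)** T = L_d(q), and G contains the unipotent radical Q of the stabilizer of a projective point. Cases (a) and (b) cover [BL, Theorem 3(iii)] and BL 12–16.
- **(c)** T = A_m and Y ≤ S_m. For some k < m/2, either Y acts on k-subsets with k ≥ 2, or G contains a natural A_{m−k}. This covers [BL, Theorem 3(i),(ii)], BL 1–11 and LWX 1–11.
- **(d)** (T,n) appears in the table below.
- **(e)** (T,n) is (M_11,11), (M_23,23), (M_22,22), (U_4(2),27), (M_12,12), (M_24,24) or (U_4(3),162). These are BL 25–29, 31, 36, 39, 41, 42, 44.
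- **(f)** G = S_5, and T = Sp_4(4) or Sp_8(2) acts on the 120 quadratic forms of minus type; or G = Aut(L_2(q²)), and T = Ω_8^+(q) acts on non-singular points, with q = 2 or 4. These are LWX 14, 18, 20, 21.

We exclude each in turn. Data on individual groups come from [ATLAS] or from the standard description of semisimple centralizers in classical groups.

**Case (a).** Let q = p^f. Suppose p^{fd}−1 has a primitive prime divisor r. Then r divides n, and the Sylow r-subgroups of PΓL_d(q) are cyclic and lie in Singer cycles. A subgroup of order r in G commutes with one in G\*, so the two coincide. Thus Z(G) has a subgroup of order r.

Its lift of order r in GL_d(q) generates the field F_{q^d} over F_p. So its centralizer in PΓL_d(q) is a Singer cycle, and G is cyclic, a contradiction.

By Zsigmondy's theorem, two cases remain.

- *fd = 2 and n = p+1 is a power of 2.* A non-central g ∈ G has |C_G(g)| ≥ 4. Non-trivial elements of PGL_2(p) fix at most two points, contradicting (O2).
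- *q^d = 64, so n = 9, 21 or 63.* Groups of order 9 are abelian. If n = 21, then Z(G) = 1, and (O1) gives 7² | |PΓL_3(4)|, which is false. If n = 63, an element g ∈ G of order 7 has |C_G(g)| = 21. But an element of GL_6(2) fixes 2^j−1 points for some j.

**Case (b).** Here G\* ≤ C_{Aut(T)}(Q) = Q, which is abelian.

**Case (c).** If Y acts on k-subsets, then G is k-homogeneous. It is therefore primitive and non-regular on the m points, so its centralizer in S_m is trivial.

If A_{m−k} ≤ G and m−k ≥ 4, then G\* ≤ S_k. This is impossible, since k! < (m−k)!/2. Otherwise (m,k) = (5,2), and G\* ≤ C_6 is abelian.

**Case (d).** In each row, the prime r divides n/gcd(n,|Out T|). So G∩T contains an element g of order r. By (O1), n divides |C_T(g)|·|Out T|. The table shows that it does not.

| T | n | r | order of C_T(g) | order of Out T | source |
|---|---|---|---|---|---|
| L_3(3) | 144 | 3 | 54, 9 | 2 | BL 17 |
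| L_3(4) | 960 | 5 | 5 | 12 | BL 18 |
| L_3(8) | 657 | 73 | 73 | 6 | BL 19 |
| L_3(8) | 75264 | 7 | 3528, 49 | 6 | BL 19 |
| L_4(3) | 2106 | 13 | 13 | 4 | BL 20, 21 |
| L_4(4) | 24192 | 7 | 63 | 4 | BL 22 |
| L_5(2) | 155 | 31 | 31 | 2 | BL 23 |
| L_5(2) | 64512 | 7 | 42 | 2 | BL 23 |
| U_3(8) | 513 | 19 | 19 | 18 | BL 24 |
| U_3(8) | 96768 | 7 | 21 | 18 | BL 24 |
| U_4(8) | 4617 | 19 | 513 | 6 | BL 30 |
| PSp_6(3) | 155520 | 5 | 120 | 2 | BL 34 |
| Sp_6(2) | 120, 960 | 5 | 30 | 1 | LWX 15, 16 |
| Sp_6(4) | 16320 | 17 | 1020 | 2 | LWX 17 |
| Ω_8^+(2) | 960 | 5 | 300 | 6 | BL 35, LWX 19 |
| M_11 | 55 | 11 | 11 | 1 | BL 37 |
| M_12 | 144 | 3 | 54, 36 | 2 | BL 38 |
| M_23 | 253 | 23 | 23 | 1 | BL 43 |
| M_23 | 40320 | 7 | 14 | 1 | BL 43 |
| M_24 | 40320 | 7 | 42 | 1 | LWX 22, 23 |
| J_2 | 100 | 2 | 1920, 240 | 2 | BL 45 |
| HS | 100 | 2 | 7680, 2880 | 2 | BL 46 |
| He | 2058 | 3 | 7560, 504 | 2 | BL 47 |

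**Case (e).** Groups of order 11 or 23 are abelian. For n = 22 or 27, (O1) shows that 11² or 3⁵, respectively, divides |Y|. Both are false.

*M_12.* Non-trivial elements fix at most 4 points. The dihedral and dicyclic groups of order 12 have an element with centralizer of order 6, so G = A_4 by (O2). An involution of G is fixed-point-free, so it has centralizer C_2×S_5 in M_12. This centralizer would contain the subgroup C_2⁴ of G×G\*, which is impossible.

*M_24.* An involution fixes 0 or 8 points, and its centralizer has order 7680 or 21504. The group G/Z(G) is non-cyclic, so it has even order. By (O2), some g has |C_G(g)| = 8. Hence Z(G) is a 2-group, and 9 divides |GG\*|. No involution centralizer has order divisible by 9, so Z(G) = 1 and G = S_4. A transposition g then gives an involution ι_g with 4 fixed points, a contradiction.

*U_4(3).* The 3-part of |Y| is 3⁶, so 9 divides |Z(G)| by (O1). An involution t ∈ G centralizes a Sylow 3-subgroup of G\*. This subgroup lies in T, has order 81, and has centre of order at least 9. The only involutions t ∈ Aut(T) with 81 dividing |C_T(t)| have C_T(t) ≅ PSp_4(3). A Sylow 3-subgroup of this group is C_3≀C_3, whose centre has order 3, a contradiction.

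**Case (f).** Put r = 5 if G = S_5, and r = 17 otherwise. Then G has a self-centralizing subgroup of order r. By (O2), some x ∈ T of order r fixes exactly r points. Let V = [V,x] ⊥ C_V(x) be the natural module.

In the symplectic cases, |C_V(x)| is 1 or 16. An x-invariant quadratic form with the given polarization is uniquely determined on [V,x] and arbitrary on C_V(x). So x fixes 0, 1, 6 or 10 forms of minus type, and never 5.

In the orthogonal cases, r = q²+1, and C_V(x) is zero or a 4-space of minus type. So x fixes 0 or qr non-singular points, and never r. ∎

## 6. Proofs of Theorems 1 and 2 and Corollary 3

*Proof of Theorem 1.* By Lemma 5, we may assume that X is not affine. By the O'Nan–Scott theorem [LPS1], we have Ω = Δ^ℓ and X ≤ Y≀S_ℓ, where ℓ ≥ 1 and Y is primitive on Δ, of almost simple or diagonal type. Moreover N = soc(Y)^ℓ, except in the twisted wreath case. In that case N = T^ℓ is regular and we take Y = Hol(T).

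Let G be two-sided. By Lemma 6, G = ∏G_i with each G_i two-sided in Y.

If Y has diagonal type, Lemmas 7 and 8 show that soc(Y) = T² and that each G_i is one of its two factors. Then GG\* = T^{2ℓ} is normal in X. This excludes the twisted wreath case and gives (B).

Let Y be almost simple with socle T. If T = Alt(Δ), we have (C). Otherwise each G_i is abelian, by Proposition 9. By [Li, Theorem 1.1], an almost simple primitive group that has an abelian regular subgroup and does not contain the alternating group is one of the following:

- one of the four individual examples in (D), with the regular subgroup shown there;
- a group between PGL_d(q) and PΓL_d(q) on projective points, with a cyclic regular subgroup.

In the projective case, apply this also to the 2-transitive group TG_i, which lies in the i-th coordinate of X. We get PGL_d(q)^ℓ ≤ X. This gives (D).

Conversely, G\* ≤ N in (B), and G\* = G in (D). In (C), G_i\* is conjugate to G_i in Sym(Δ), so it lies in the normal subgroup Alt(Δ)G_i. Hence G\* ≤ X. ∎

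**Lemma 10.** If |Δ| ≥ 5, a linear code on Δ^ℓ invariant under Alt(Δ)^ℓ is invariant under Sym(Δ)^ℓ.

*Proof.* It suffices to show that a transposition lies in the ℤ-span Λ of the even permutation matrices on Δ. Put δ_ij = (ij)−1.

For disjoint pairs, δ_ij+δ_kl = (ij)(kl)−1 lies in Λ. Going round the cycle of pairs 12, 34, 15, 23, 45 gives 2δ_12 ∈ Λ.

Also δ_12 ≡ δ_13 ≡ δ_23 ≡ −δ_45 modulo Λ, and δ_12+δ_13+δ_23 = (123)+(132)−2 lies in Λ. So 3δ_12 ∈ Λ. Hence δ_12 ∈ Λ. ∎

*Proof of Theorem 2.* The four cases are mutually exclusive, since they are distinguished by the permutation group N. Theorem 1 and the criterion of [BRS1] show that only the listed groups can occur. They all do occur: in (A) by Lemma 5, in (B) inside N, in (C) by Lemma 10, and in (D) inside N or PGL_d(q)^ℓ. ∎

*Proof of Corollary 3.* Cases (A), (C) and (D) each admit an abelian group; in (A), use the zero product. Case (B) does not.

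If C is a two-sided ideal of FT, then PAut(C) contains the primitive group T×T. As T is non-abelian simple, we are in case (B) or (C), with ℓ = 1. In case (C), the code is trivial by Lemma 10. ∎

## 7. Doubly transitive codes

**Proposition 11.** Let J be a d-dimensional nilpotent associative F_q-algebra with a non-degenerate alternating form preserved by all 1+L_x and 1+R_x. If J is non-commutative, then q = 2 and d ≥ 10. Non-commutative examples exist for q = 2 and every even d ≥ 10.

*Proof.* The hypothesis says that

(xy,z)+(y,xz)+(xy,xz) = 0 and (yx,z)+(y,zx)+(yx,zx) = 0.  (2)

If the last terms of both equations vanish identically, then

(xy,z) = (xz,y) = (yz,x) = (yx,z),  (3)

and J is commutative. For q > 2 they do vanish, as one sees by replacing x with γx for γ ≠ 0, 1.

So let q = 2 and let J be non-commutative. Passing to the opposite algebra if necessary, we may fix a, b, c with (ba,ca) = 1.

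Let x̄ = x+x²+⋯ be the inverse of x in the adjoint group. The adjoint of an isometry is its inverse, so

(xy,z) = (y,x̄z) = (x,zȳ).  (4)

Polarizing (2) in x gives

(xy,x′z) = (x′y,xz) and (yx,zx′) = (yx′,zx).  (5)

Put A = (J²)^⊥. By (4), A is both the left and the right annihilator of J, and

(J³)^⊥ = {z : Jz ⊆ A} = {z : zJ ⊆ A}.

Let e = dim(J²∩A), which is also the codimension of J²+A. Let k be the rank of the form on J²; it is even and positive. Then

d = dim J² + dim A ≥ k+2e.

The algebra J/A is generated by e elements, so non-commutativity gives e ≥ 2. It remains to show that k ≥ 4, and that k ≥ 6 when e = 2.

*Step 1. The span D of all commutators [x,y] = xy−yx satisfies D ⊆ J³ and dim D ≥ 3.*

For z ∈ (J³)^⊥, the terms omitted in (3) are (xy,xz), (xz,yz) and (yz,yx), and all three vanish. So z ⊥ D, and D ⊆ J³.

By (4),

([x,y],z) = (y,[x̄,z]).  (6)

Hence D^⊥ is the centre of J. So δ = dim D is the codimension of the centre. This gives 0 < δ ≤ δ(δ−1)/2, and δ ≥ 3.

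*Step 2. We have k ≥ 4.*

Suppose k = 2. Then ba and ca span J² modulo J²∩A. If wa ∈ A, then (5) gives (wv,ba) = (wa,bv) = 0 for all v, and likewise (wv,ca) = 0. So wJ ⊆ A, that is, w ∈ (J³)^⊥. The elements w with wa ∈ A form a subspace of codimension at most 2. Thus dim J³ ≤ 2, contradicting Step 1.

*Step 3. If e = 2, then k ≥ 6.*

Let x, y generate J/A. Then J² is spanned by words in x and y. By Step 1, reordering a word of length i changes it only by an element of J^{i+1}.

For any s, t, v, w ∈ J, equations (4) and (5) give

(s̄tv,w) = (tv,sw) = (sv,tw).

The last expression equals both (t̄sv,w) and (v,s̄tw). Therefore s̄t+t̄s ∈ A, and L_h is self-adjoint for every product h. The latter gives h+h̄ = h²+h³+⋯ ∈ A, and so h² ∈ A.

Every commutative monomial of degree 5 in x, y is a proper multiple of x⁴, x²y² or y⁴. Hence J⁵ = J⁶, so J⁵ = 0. It follows that J⁴ ⊆ A and, by (4), that J³ is totally isotropic.

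Put κ = [x,y] ∈ J³. From x̄y+ȳx ∈ A we obtain κ ≡ x²y+xy² modulo A. Also κ ∉ A, since otherwise D = ⟨κ⟩. By (6), κ is orthogonal to x² and y². Since it is orthogonal to J³ but not to J², we get (κ,xy) = 1. Using (4) and J⁵ = 0,

1 = (x²y+xy², xy) = (x³+x²y, y²).

So y² is not orthogonal to J³. Any two of x, y, x+y generate J/A, so the same holds for x² and for x²+y². Any linear combination of x², xy, y² involving xy pairs non-trivially with κ.

Thus no non-zero combination of x², xy, y² is orthogonal to the totally isotropic subspace J³ of J². Hence k ≥ 6. This completes the proof that d ≥ 10.

*Construction.* Let B = F_2[s,t,u]/(s³,t²,u²), graded by degree. Let λ be the coefficient of s²tu. The space J = B_1⊕B_2⊕B_3 has dimension 10, and (x,y) = λ(xy) is a non-degenerate alternating form on it.

Write x_1, x_2, x_3 for the coefficients of s, t, u in x. Define μ(x,y) ∈ B_3 by

(μ(x,y),z) = M(x,y,z) := x_1y_2z_3 + x_3y_2z_1 + x_3y_1z_2.

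Let x∗y be xy+μ(x,y) with its degree 4 part deleted. This product is associative and nilpotent, because μ does not contribute to triple products. We have

M(x,y,z)+M(x,z,y) = M(y,x,z)+M(z,x,y) = x_1(y_2z_3+y_3z_2) = λ(x²yz).

These are exactly the equations (2) for ∗. The product is non-commutative, since M(s,t,u) ≠ M(t,s,u). For larger d, add an orthogonal summand that annihilates everything. ∎

*Proof of Theorem 4.* A 2-transitive group is almost simple or affine. In the almost simple case, Proposition 9 and Lemma 10 exclude a non-abelian G.

Let X = V⋊H. We may assume n > 4. By Hering's theorem [Lie, Appendix 1], we can write V = F_q^d with H ≤ ΓL_d(q) so that one of the following holds:

1. d = 1.
2. SL_d(q) ≤ H with d ≥ 3.
3. H preserves a non-degenerate alternating form up to scalars and field automorphisms. If q = 2 and d > 6, then H = Sp_d(2).
4. H = A_7 < GL_4(2).

Case 3 includes all examples with d = 2, and those involving G_2(q)′, A_6, 2^{1+4} and SL_2(13).

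By Theorem 1, two-sided subgroups come from F_q-algebra structures on V. Such a subgroup is abelian exactly when the algebra is commutative.

In case 1 the product is zero.

In case 2, take the algebra whose only non-zero product of basis vectors is e_1e_2 = e_3. It is non-commutative, and all 1+L_x and 1+R_x lie in SL_d(q).

In case 3, the maps 1+L_x and 1+R_x are linear and unipotent, so they are isometries. Proposition 11 gives the result.

In case 4, a non-abelian group of order 16 has an abelian subgroup of order 8, and hence an element g with |C_G(g)| = 8. By (O2), H would contain a transvection. Under GL_4(2) ≅ A_8, transvections correspond to fixed-point-free involutions, so A_7 contains none. ∎

## References

[ATLAS] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

[BC] T. P. Berger, P. Charpin, The permutation group of affine-invariant extended cyclic codes, *IEEE Trans. Inform. Theory* 42 (1996).

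[BL] T. C. Burness, C. H. Li, On solvable factors of almost simple groups, *Adv. Math.* 377 (2021); arXiv:1910.00644.

[BRS1] J. J. Bernal, Á. del Río, J. J. Simón, An intrinsical description of group codes, *Des. Codes Cryptogr.* 51 (2009).

[BRS2] J. J. Bernal, Á. del Río, J. J. Simón, Group code structures on affine-invariant codes, arXiv, March 2009.

[CDS] A. Caranti, F. Dalla Volta, M. Sala, Abelian regular subgroups of the affine group and radical rings, *Publ. Math. Debrecen* 69 (2006).

[CLX] M. Cao, B. Lv, B. Xia, Automorphism groups of Cayley graphs on almost simple groups with normal connection sets, arXiv:2609.21679.

[GGMMN] C. García Pillado, S. González, C. Martínez, V. Markov, A. Nechaev, Group codes over non-abelian groups, *J. Algebra Appl.* 12 (2013).

[Is] I. M. Isaacs, *Finite Group Theory*, Amer. Math. Soc., 2008.

[Li] C. H. Li, The finite primitive permutation groups containing an abelian regular subgroup, *Proc. London Math. Soc.* 87 (2003).

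[Lie] M. W. Liebeck, The affine permutation groups of rank three, *Proc. London Math. Soc.* 54 (1987).

[LPS1] M. W. Liebeck, C. E. Praeger, J. Saxl, On the O'Nan–Scott theorem for finite primitive permutation groups, *J. Austral. Math. Soc. Ser. A* 44 (1988).

[LPS2] M. W. Liebeck, C. E. Praeger, J. Saxl, Regular subgroups of primitive permutation groups, *Mem. Amer. Math. Soc.* 203 (2010).

[LWX] C. H. Li, L. Wang, B. Xia, The exact factorizations of almost simple groups, *J. London Math. Soc.* 108 (2023); arXiv:2012.09551.

[PV] I. Ponomarenko, A. Vasil'ev, Testing isomorphism of central Cayley graphs over almost simple groups in polynomial time, arXiv:1704.00990.

[Ru] W. Rump, Braces, radical rings, and the quantum Yang–Baxter equation, *J. Algebra* 307 (2007).
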